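\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\ncols}[1]{\|#1\|}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\title{Unavoidable Multicoloured Submatrices\\ and Repeated Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anstee and Lu proved that a matrix over $r$ symbols with $2^{c_r\ell^4}$
distinct columns has an $\ell\times\ell$ generalized identity or triangular
submatrix, with the rows in their given order and the columns in their given
or reversed order. We show that $2^{c_r\ell\log\ell}$ columns suffice. Thus the
bound conjectured by Balogh and Bollob\'as for configurations, recently proved
by Hanneke and Shaeiri, holds even when rows and columns cannot be permuted.

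We also close the factor of two left by Anstee and Lu when each column of the
forbidden configurations is repeated $t$ times. For $t\le 2^{\ell-3}$ the
maximum number of distinct columns on $m$ rows is $r(r-1)(t-1)m+O(1)$. For
fixed $\ell$ and large $t$, the coefficient of $m$ is asymptotically half as
large.
\end{abstract}

\section{Introduction}

An \emph{$r$-matrix} has its entries in $\{0,1,\ldots,r-1\}$, and it is
\emph{simple} if its columns are distinct. The number of columns of $A$ is
$\ncols{A}$. A \emph{submatrix} inherits the order of its rows and columns,
while a \emph{configuration} is a submatrix up to row and column permutations.
For a family $\mathcal F$, let $\forb(m,r,\mathcal F)$ be the largest value of
$\ncols A$ over simple $m$-rowed $r$-matrices with no configuration in
$\mathcal F$. Logarithms are to base 2.

For symbols $a\ne b$, the $\ell\times\ell$ matrix $I_\ell(a,b)$ has $(i,j)$
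entry $a$ if $i=j$ and $b$ otherwise. The matrix $T_\ell(a,b)$ has $(i,j)$
entry $a$ if $j<i$ and $b$ otherwise. Let $\cT_\ell(r)$ consist of all these
matrices. A superscript $R$ indicates that the column order is reversed.

Balogh and Bollob\'as \cite{BB} showed that $\forb(m,2,\cT_\ell(2))$ is bounded
independently of $m$, and conjectured the bound $\ell^{O(\ell)}$. Anstee and Lu
\cite{AL} proved that
$$g(r,\ell):=\max_m \forb(m,r,\cT_\ell(r))\le 2^{c_r\ell^2}.$$
Hons \cite{Ho} obtained a polynomial bound for $(0,1)$-matrices of bounded
VC-dimension. Hanneke and Shaeiri \cite{HS} showed that the exponent is linear
in the VC-dimension, deduced the conjecture, and extended their bound to larger
alphabets.

For submatrices, Anstee and Lu obtained $2^{c_r\ell^4}$ by finding a larger
configuration and applying the Erd\H os--Szekeres theorem. This step replaces
$\ell$ by at least $\ell^2$, so even with \cite{HS} it gives no better than
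$\ell^{O(\ell^2)}$. Our first result removes the loss.

\begin{thm}\label{main}
For each $r\ge2$ there is a constant $c_r$ such that, for every $\ell\ge2$, an
$r$-matrix with at least $\ell^{c_r\ell}$ distinct columns has a submatrix
$I_\ell(a,b)$, $I^R_\ell(a,b)$, $T_\ell(a,b)$ or $T^R_\ell(a,b)$ for some
$a\ne b$.
\end{thm}

The new ingredient is Lemma~\ref{cube}: however the columns of the complete
$(0,1)$-matrix on $d$ rows are ordered, it has an identity submatrix of order
linear in $d$. The Erd\H os--Szekeres theorem gives only $\sqrt d$.

The complete matrix on $\ell-1$ rows shows that the exponent
$O(\ell\log\ell)$ is best possible up to the factor $\log \ell$. We have not
been able to determine the true order of growth, for submatrices or for
configurations, and we do not improve the bound of \cite{HS} for
configurations.

Our second result concerns the family $t\cdot\cT_\ell(r)$, obtained by
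repeating every column of every matrix of $\cT_\ell(r)$ exactly $t$ times.
Anstee and Lu proved the upper bound $2r(r-1)(t-1)m+O(1)$. Their lower bounds
are about half of this when $t\le2^{\ell-3}$ and about a quarter in general.
It turns out that each of these is the truth in its own range.

\begin{thm}\label{repeat}
Let $r,t\ge2$ and $\ell\ge4$ be given, and let $m\to\infty$.
\begin{enumerate}
\item[(a)] We have $\forb(m,r,t\cdot\cT_\ell(r))\le r(r-1)(t-1)m+O(1)$, with
equality when $t\le 2^{\ell-3}$.
\item[(b)] With $g=g(r,\ell)$, which does not depend on $t$,
$$\binom r2tm-O(1)\le\forb(m,r,t\cdot\cT_\ell(r))
\le\left(\binom r2(t-1)+\frac{(r-1)g}{2}\right)m+O(1).$$
\end{enumerate}
\end{thm}

Section~\ref{decomp} gives the bound in terms of dimension that we need.
Theorem~\ref{main} is proved in Section~\ref{ordered} and Theorem~\ref{repeat}
in Section~\ref{linear}. An application follows in Section~\ref{appl}.

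\section{Random Decomposition}\label{decomp}

A \emph{test} is a pair $y=(x,a)$ consisting of a row and a symbol. Its value
$h(y)$ on a column $h$ is 1 if $h$ has entry $a$ in row $x$, and 0 otherwise.
A set of tests is \emph{shattered} if the columns realize every assignment of
values to it.

\begin{prop}\label{dim}
There is an absolute constant $C$ such that the following holds for
$r,k\ge2$ and $D\ge1$. If a simple $r$-matrix $A$ has no configuration in
$\cT_k(r)$ and shatters no set of more than $D$ tests, then
$\ncols A\le (rk)^{CDr^3\log(2r)}$.
\end{prop}

For $r=2$ this is the main theorem of \cite{HS}, and we claim no novelty for
the proposition. We give a proof in order to have the precise form needed
here. The scheme of repeatedly joining two subfamilies, and the product
invariant in Step 4, come from \cite{HS}. We produce the subfamilies by a
branching process.

For a set $B$ of columns and a set $R$ of tests, let $B|_R$ be the set of
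restrictions of the columns to $R$. We use two standard facts.
\begin{enumerate}
\item[(F1)] (Shifting; Alon \cite{Al}, Frankl \cite{Fr}.) There is a family
$\mathcal D$ of $|B|_R|$ subsets of $R$, each of size at most $D$, such that
$|B|_{R'}|\ge|\{S\in\mathcal D:S\subseteq R'\}|$ for all $R'\subseteq R$.
\item[(F2)] (Haussler \cite{Ha}.) For a random column $h$ with any
distribution,
$\sum_{y\in R}\E\,\mathrm{Var}\bigl(h(y)\bigm|h|_{R\setminus\{y\}}\bigr)\le D$.
\end{enumerate}

Given nonnegative weights $\lambda$ on the tests, let $R_\lambda$ contain each
test $y$ independently with probability $1-e^{-\lambda(y)}$. The union of
independent copies of $R_\lambda$ and $R_\mu$ is distributed as
$R_{\lambda+\mu}$. Put $w(B,\lambda)=\E|B|_{R_\lambda}|$ and
$|\mu|=\sum_y\mu(y)$.

\begin{lemma}\label{sample}
Let $B$ be a nonempty set of columns of $A$ and let $K\ge1$.
\begin{enumerate}
\item[(i)] $w(B,K\lambda)\le K^Dw(B,\lambda)$ and
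$w(B,\lambda+\mu)\le e^{|\mu|}w(B,\lambda)$.
\item[(ii)] Let $h$ be uniform in $B$, and let $h'$ be uniform among the
members of $B$ agreeing with $h$ on $R_\lambda$. Then
$\sum_y\lambda(y)\Pr(h(y)\ne h'(y))\le2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We can obtain $R_\lambda$ from $R_{K\lambda}$ by keeping the tests
independently, each with probability at least $1/K$. Apply (F1) to
$R_{K\lambda}$. Each member of $\mathcal D$ survives with probability at least
$K^{-D}$, which gives the first inequality. For the second, an additional test
at most doubles the number of restrictions, and $\E2^{|R_\mu|}\le e^{|\mu|}$.

(ii) Let
$v_y=2\E\,\mathrm{Var}(h(y)\mid h|_{R_\lambda\setminus\{y\}})$, where we also
average over $R_\lambda$. Then $\Pr(h(y)\ne h'(y))=e^{-\lambda(y)}v_y$. Since
$ze^{-z}\le1-e^{-z}$, the sum is at most $\sum_y\Pr(y\in R_\lambda)v_y$. The
event $y\in R_\lambda$ is independent of $R_\lambda\setminus\{y\}$, so this is
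at most $2D$ by (F2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dim}]
Put $N=\ncols A$, $K=400r$ and $\Gamma=((K+1)e^K)^D$. It suffices to show that
every integer $n\ge1$ with $N\ge4\Gamma^n$ satisfies
\begin{equation}\label{goal}
n\le 8+8r^2\log(2r)\log(rk).
\end{equation}

\medskip\noindent\textbf{Step 1: the process.}
A \emph{history} of length $j$ is a sequence
$\eta_j=(R_1,B_1,\ldots,R_j,B_j)$. Here $B_0$ is the set of all columns, $R_i$
is a set of tests, and $B_i$ is one of the classes into which $R_i$ divides
$B_{i-1}$. Suppose that a probability distribution $\mu^\eta$ on the tests is
assigned to each history $\eta$ of length less than $n$.

Start with $\lambda_0=0$. To extend $\eta_j$, put
$$\lambda_{j+1}=K(\lambda_j+D\mu^{\eta_j}),$$
draw $R_{j+1}$ as $R_{\lambda_{j+1}}$, and let $B_{j+1}$ be the class of a
uniformly random member of $B_j$. After $n$ steps choose two independent
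uniform columns of $B_n$, called the \emph{final columns}. The \emph{final row}
$x$ is the first row in which they differ, or the first row of $A$ if they
coincide.

Run the process onward from any history $\eta$, and let $a$ be a uniform
symbol. The distribution of $(x,a)$ depends continuously on the assignment.
There are finitely many histories. By Brouwer's fixed point theorem we may
therefore choose the assignment so that this distribution is $\mu^\eta$ for
every $\eta$.

\medskip\noindent\textbf{Step 2: the final columns usually differ.}
Let $V_j=w(B_j,K\lambda_j)\ge1$, so that $V_0=1$. Given $\eta_j$ and $R_{j+1}$,
a class $B$ is chosen with probability $|B|/|B_j|$. Summing over the classes
and using Lemma~\ref{sample}(i),
$$\E\left[\frac{V_{j+1}}{|B_{j+1}|}\Bigm|\eta_j\right]
=\frac{\E\sum_Bw(B,K\lambda_{j+1})}{|B_j|}
=\frac{w(B_j,(K+1)\lambda_{j+1})}{|B_j|}
\le\Gamma\frac{V_j}{|B_j|}.$$
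Hence the final columns coincide with probability
$\E(1/|B_n|)\le\Gamma^n/N\le1/4$.

\medskip\noindent\textbf{Step 3: branching.}
Grow a complete binary tree of histories of depth $n$, extending each history
twice independently. Each leaf receives its final columns and final row. For a
leaf $u$ and $0\le i<n$, consider the child of the depth $i$ ancestor of $u$
whose subtree does not contain $u$. Call $i$ \emph{bad} for $u$ if the final row
$x$ of $u$ is not constant on the final columns in that subtree.

To estimate the probability of this, fix the history $\eta_i$ of the ancestor.
Give every node of the subtree an auxiliary column, uniform in its class.
Compare it with the auxiliary columns of its two children or, at a leaf, with
the two final columns. If $i$ is bad, then some compared pair differs in row
$x$.

The nodes at depth $j>i$ account for $2^{j-i}$ pairs. Each pair consists of two
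independent uniform members of the class at that node. Since
$\lambda_j\ge K^{j-i}D\mu^{\eta_i}$, Lemma~\ref{sample}(ii) shows that the
tests distinguishing the pair have expected $\mu^{\eta_i}$-measure at most
$2K^{i-j}$. Given $\eta_i$, the row $x$ is independent of the subtree, and
$(x,a)$ has distribution $\mu^{\eta_i}$. Two columns differing in row $x$ are
distinguished by two of its $r$ tests. Therefore
$$\Pr(i\text{ is bad for }u)\le\sum_{j>i}2^{j-i}\,rK^{i-j}\le\frac{4r}K
=\frac1{100}.$$

By Step 2 and Markov's inequality, in some outcome at least half of the leaves
have distinct final columns and at most $n/25$ bad levels. There are at most
$2^{n/4}$ sets of at most $n/25$ levels. So there is a set $Y_0$ of at least
$2^{3n/4-1}$ such leaves, all having the same bad levels.

\medskip\noindent\textbf{Step 4: extracting a configuration.}
For nonempty $Y\subseteq Y_0$ and symbols $a,b$, possibly equal, let
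$n_{ab}(Y)$ be the largest size of a subset of $Y$ with the following property.
The final row of each member has entry $a$ in both final columns of every
member to its left, and entry $b$ in both final columns of every member to its
right. Put $P(Y)=\prod_{a,b}n_{ab}(Y)$ and $\theta=\log(2r)$.

We claim that if $Y$ lies below a node of height $j$, then
$$|Y|\le\beta_jP(Y)^\theta,$$
where $\beta_0=1$, and $\beta_j/\beta_{j-1}$ is $2$ if the level of the node is
bad and $3/2$ otherwise. Let $Y_1,Y_2$ be the parts of $Y$ below the two
children. The induction step is immediate if the level is bad or one part is
empty.

Otherwise, choose $Y_i'\subseteq Y_i$ with $|Y_i'|\ge|Y_i|/r$ whose final rows
all take the same constant value on the opposite subtree. One of the numbers
$n_{ab}(Y)$ is then at least $n_{ab}(Y_1')+n_{ab}(Y_2')$, and all of them are
monotone in $Y$. Thus $P(Y)\ge P(Y_1')+P(Y_2')$, and we may assume
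$P(Y_1')\le P(Y)/2$. This gives
$$|Y|\le r\beta_{j-1}(P(Y)/2)^\theta+\beta_{j-1}P(Y)^\theta
=\tfrac32\beta_{j-1}P(Y)^\theta,$$
which proves the claim. Since $\beta_n\le2^{n/25}(3/2)^n\le2^{5n/8}$, we obtain
$P(Y_0)^\theta\ge2^{n/8-1}$.

If $n_{aa}(Y_0)\ge rk$, choose at each leaf a final column whose entry in the
final row is not $a$. Some symbol $c$ arises $k$ times, giving the
configuration $I_k(c,a)$. If $n_{ab}(Y_0)\ge2k$ with $a\ne b$, take rows from
the odd-numbered leaves and columns from the even-numbered leaves to get
$T_k(a,b)$. Both are excluded, so $P(Y_0)\le(rk)^{r^2}$, and \eqref{goal}
follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{ordered}

In Proposition~\ref{dim} a polynomial loss in $k$ is harmless, but a polynomial
loss in $D$ is not. The following lemma keeps $D$ linear in $\ell$.

\begin{lemma}\label{cube}
Let $d=2000\ell$. A matrix whose columns are the $2^d$ vectors of $\{0,1\}^d$,
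in any order, has $I_\ell(1,0)$ as a submatrix.
\end{lemma}

\begin{proof}
Put $n=d/2$ and $s=\lceil4\log(4\ell)\rceil+1\le14\ell$. Divide the columns
into $2^s$ consecutive intervals of equal length. We look for a pattern on $n$
rows that occurs in many intervals, and that in each of them can be changed in
almost any one row.

Let $h$ be a uniform column and $J$ its interval. Let $\pi$ be an independent
uniform permutation of the rows. Writing $H$ for entropy, put
$$\delta_i=1-H\bigl(h_{\pi(i)}\bigm|
h_{\pi(1)},\ldots,h_{\pi(i-1)},J,\pi\bigr).$$
By symmetry, and because conditioning cannot increase entropy,
$0\le\delta_1\le\cdots\le\delta_d$. The entries of $h$ are independent uniform
bits. So $\delta_i$ is the information about $J$ gained at the $i$th row, and
$\sum_i\delta_i=H(J)=s$. Hence $\delta_1+\cdots+\delta_n\le s/2$ and
$\delta_n\le s/n$. With $R=\{\pi(1),\ldots,\pi(n)\}$, the first inequality says
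\begin{equation}\label{spread}
H(J\mid R,h|_R)\ge s/2.
\end{equation}

Call $x\in R$ \emph{frozen} for the triple $(R,h|_R,J)$ if no column of $J$
agrees with $h$ on $R\setminus\{x\}$ and differs from it at $x$. If $\pi(n)$ is
frozen, then its entry is determined by the conditioning in the definition of
$\delta_n$. This has probability at most $\delta_n$. By symmetry, the expected
number of frozen rows is at most $n\delta_n\le s$.

Call the triple \emph{good} if it has at most $8s$ frozen rows and $h|_R$ has
at least $n/4$ zeros. By the inequalities of Markov and Chebyshev, it is good
with probability at least $3/4$. Suppose that every value of $(R,h|_R)$ belongs
to fewer than $2\ell$ good triples. Revealing first whether the triple is good,
we get
$$H(J\mid R,h|_R)\le1+\log(2\ell)+s/4<s/2,$$
contrary to \eqref{spread}.

Thus some $R$ and some $\alpha\in\{0,1\}^R$ form good triples with intervals
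$J_1<\cdots<J_{2\ell}$. Let $z_1<\cdots<z_{250\ell}$ be rows where $\alpha$ is
zero. Choose $\sigma$ uniformly from $\{0,\ldots,248\ell\}$. For each $j$, the
row $z_{\sigma+j}$ is frozen for $J_j$ with probability at most
$8s/(248\ell)<1/2$. So for some $\sigma$ there are $\ell$ indices $j$ for which
it is not frozen.

For each of these indices choose a column of $J_j$ that differs from $\alpha$,
on $R$, exactly at $z_{\sigma+j}$. Both the chosen columns and the rows
$z_{\sigma+j}$ increase with $j$, and they form $I_\ell(1,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be a simple $r$-matrix with none of the stated submatrices.

First, $A$ has no configuration in $\cT_k(r)$ for $k=(\ell+1)^4$. Given such a
configuration, apply the Erd\H os--Szekeres theorem to the positions of its
rows in $A$, and then to the positions of the corresponding columns. This
leaves a copy of $I_{\ell+1}(a,b)$ or $T_{\ell+1}(a,b)$ whose rows and columns
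each occur in increasing or decreasing order. If the rows decrease, reverse
both numberings. This preserves $I_{\ell+1}(a,b)$. It turns $T_{\ell+1}(a,b)$
into a matrix that becomes $T_\ell(b,a)$ when its last row and first column are
deleted. In every case $A$ has one of the stated submatrices, a contradiction.

Next we bound the number of shattered tests. Call a set of rows
\emph{pair-shattered} if two distinct symbols can be assigned to each row so
that every choice of one assigned symbol per row occurs in some column. Among
$d=1000r^2\ell$ pair-shattered rows, some $2000\ell$ would have the same pair
$\{a,b\}$. Lemma~\ref{cube} would then give a submatrix $I_\ell(a,b)$. So every
pair-shattered set has fewer than $d$ rows.

By the multivalued Sauer lemma of Haussler and Long \cite{HL}, it follows that
any $D\ge d$ rows carry at most
$$\sum_{i\le d}\binom Di r^{2i}\le(eDr^2/d)^d$$
distinct columns. A shattered set of $D$ tests uses $D$ different rows, because
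two tests on one row cannot both equal 1. These rows carry at least $2^D$
distinct columns. Hence either $D<d$ or $2^{D/d}\le er^2D/d$, and so
$D=O(\ell r^2\log r)$.

Proposition~\ref{dim} now gives $\ncols A<\ell^{c_r\ell}$ for a suitable $c_r$.
\end{proof}

\section{Repeated columns}\label{linear}

Let $A$ be a simple $m$-rowed $r$-matrix with no configuration in
$t\cdot\cT_\ell(r)$. Put $s=r(r-1)(t-1)$ and $g=g(r,\ell)$. Constants in this
section may depend on $r,t,\ell$. As in \cite{AL}, we take the rows one at a
time and apply Ramsey's theorem to those that contribute too much. The gain
comes from not charging for the majority symbol.

At each stage, the rows already processed divide the columns into
\emph{classes} on which they agree. A class is \emph{heavy} if it has at least
$r^2t$ columns, and \emph{light} otherwise. There are at most $g$ heavy
classes. Indeed, a configuration from $\cT_\ell(r)$ among their restrictions
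would give one from $t\cdot\cT_\ell(r)$ in $A$.

Let $x$ be an unprocessed row. In each heavy class fix a most frequent symbol
in row $x$, and call the columns with other symbols \emph{strays}. Let $M(x)$
be the total number of strays. Let $L(x)$ be the sum, over the light classes,
of one less than the number of symbols that the class has in row $x$. Call $x$
\emph{exceptional} at this stage if $M(x)+L(x)>s$.

We process an exceptional row whenever there is one, and any row otherwise. The
step is called \emph{exceptional} or \emph{ordinary} accordingly.

\begin{lemma}\label{exceptional}
The number of exceptional steps is at most a constant $v=v(r,t,\ell)$.
\end{lemma}

\begin{proof}
At each exceptional step select columns accounting for exactly $s+1$ units of
$M(x)+L(x)$. From a light class contributing $j\ge1$ units, take $j+1$ columns
with different entries in row $x$. From a heavy class contributing $j\ge1$
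units, take $j$ strays and $t$ columns with the majority symbol. This gives a
list of at most $(s+1)(t+1)$ distinct columns, grouped by class.

Suppose that there are very many exceptional steps. By the pigeonhole principle
we may assume that their lists have the same length and grouping. We may also
assume that the column in position $p$ always has the same role, and the same
entry $\gamma_p$ in the row of its own step. Colour each pair of steps by the
entries of each list in the row of the other step.

Ramsey's theorem gives $2t\ell$ steps and symbols $\alpha_p,\beta_p$ with the
following property. Among these steps, the column in position $p$ has entry
$\alpha_p$ in the rows of all earlier steps and entry $\beta_p$ in the rows of
all later steps. Positions in one group have the same $\alpha_p$, since their
columns lie in one class.

If $\alpha_p\ne\beta_p$, take rows from the odd steps and columns from the even
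steps. This gives $T_{t\ell}(\beta_p,\alpha_p)$, which contains
$t\cdot T_\ell(\beta_p,\alpha_p)$. Hence $\alpha_p=\beta_p$ for every $p$.

Each position with $\gamma_p\ne\alpha_p$ now gives a copy of
$I_{2t\ell}(\gamma_p,\alpha_p)$ on the same rows. Copies with the same pair of
symbols use different columns. So each ordered pair occurs for at most $t-1$
positions, and at most $s$ positions have $\gamma_p\ne\alpha_p$.

On the other hand, the $t$ majority positions of a heavy group share one pair
$(\gamma_p,\alpha_p)$, so they must have $\gamma_p=\alpha_p$. Every stray
therefore has $\gamma_p\ne\alpha_p$. In a light group, at most one position has
$\gamma_p=\alpha_p$. This gives at least $s+1$ positions with
$\gamma_p\ne\alpha_p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{repeat}]
We count the columns in two ways. In both counts the sum is over the ordinary
steps, with $M$ and $L$ evaluated when the row is processed. The first count is
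\begin{equation}\label{first}
\ncols A\le\sum M(x)+O(1).
\end{equation}
We may assume that the initial class is heavy. The final classes are
singletons, so each column passes from a heavy class to a light class exactly
once. At most $gr^3t$ columns do so in any one exceptional step.

In an ordinary step, such a column is either a stray or belongs to a heavy
class all of whose parts are light. An ordinary step has at most $s<r^2t$
strays, so it never splits a heavy class into two heavy parts. Consequently at
most $(v+1)g$ heavy classes disappear during ordinary steps. Each of them has
fewer than $r^3t$ columns when it disappears. This proves \eqref{first}.

The second count is
\begin{equation}\label{second}
\ncols A\le\sum L(x)+(r-1)gm+O(1).
\end{equation}
A step increases the number of classes by at most $L(x)+(r-1)g$. It remains to
show that $L(x)=O(1)$ at an exceptional step. If there has been no ordinary
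step, there are at most $r^v$ classes. Otherwise, just before the most recent
ordinary step, $x$ was not exceptional, so it was nonconstant on at most $g+s$
classes. At most $v$ rows have been processed since then. Thus $x$ is now
nonconstant on at most $(g+s)r^v$ classes, which proves \eqref{second}.

At ordinary steps $M(x)+L(x)\le s$. The upper bound in (a) follows from
\eqref{first}, and the upper bound in (b) follows by adding \eqref{first} and
\eqref{second}.

The lower bound in (a) is the construction of Anstee and Lu \cite{AL}. Take
$t-1$ copies of $I_{m-q}(a,b)$ for each $a\ne b$, and distinguish the copies
using $q=\lceil\log t\rceil\le\ell-3$ further rows. A forbidden configuration
would leave a member of $t\cdot\cT_3(r)$ on the original rows. But on three of
these rows, a given column with one $a$ and two $b$'s occurs only $t-1$ times.

For the lower bound in (b), take a graph on the $m$ rows with maximum degree at
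most $t-2$ and $\lfloor(t-2)m/2\rfloor$ edges. For each $a\ne b$ and each
vertex or edge, include the column with $a$ on that vertex or edge and $b$
elsewhere. For large $m$ this gives $r(r-1)\lfloor tm/2\rfloor$ distinct
columns.

Both $I_\ell(a,b)$ and $T_\ell(a,b)$ have a column with one $a$ and
$\ell-1\ge3$ entries $b$. Only the columns built from the ordered pair $(a,b)$
can realize it, and at most $t-1$ of those have $a$ in a given row. So the
matrix avoids $t\cdot\cT_\ell(r)$.
\end{proof}

\section{An application}\label{appl}

Let $\pi$ be a partition of the symbols, and let $A_\pi$ be obtained from $A$
by replacing each entry with its part. Anstee and Lu \cite{AL} consider the
family $\cT_{\ell,\pi}(r)$ consisting of all $T_\ell(a,b)$ with $a\ne b$,
together with those $I_\ell(a,b)$ for which $a$ and $b$ lie in different parts.
The constant in their product bound for this family is the largest possible
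number of distinct columns of $A_\pi$. They prove a doubly exponential estimate
and remark that $2^{O(\ell^2)}$ can be obtained.

\begin{cor}
For each $r\ge2$ there is a constant $c_r'$ such that, if $\ell\ge2$ and an
$r$-matrix $A$ has no configuration in $\cT_{\ell,\pi}(r)$, then $A_\pi$ has at
most $\ell^{c_r'\ell}$ distinct columns.
\end{cor}

\begin{proof}
Keep one column of $A$ for each distinct column of $A_\pi$. Every
$T_\ell(a,b)$ is forbidden, so a pair-shattered set has fewer than $r^2\ell$
rows. As in Section~\ref{ordered}, this gives $D=O(\ell r^2\log r)$.

Repeat the proof of Proposition~\ref{dim} with $k=\ell$, taking the final row
to be the first one where the entries of the final columns lie in different
parts. In the last paragraph of Step 4, the symbol $c$ can then be chosen
outside the part containing $a$. Both configurations found there belong to
$\cT_{\ell,\pi}(r)$, so the same bound follows.
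\end{proof}

\end{document}
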